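\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Hc}{\mathbf{H}^{\mathrm{cell}}}
\newcommand{\lra}[1]{\langle #1 \rangle}
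\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{The top cellular $\A^1$-homology of a smooth proper variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the top degree cohomology of an $\A^1$-connected smooth proper variety over a perfect field, with coefficients in an arbitrary strictly homotopy invariant sheaf.
This gives the Poincar\'e duality for top cellular $\A^1$-homology conjectured by Morel and Sawant, and also determines the answer for non-orientable varieties.

We then disprove their conjecture that the cellular $\A^1$-homology pro-sheaves of smooth varieties are constant.
It fails for every abelian surface over a number field or a finite field of odd characteristic, and for a rational threefold over $\Q$.
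\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The facts about contracted sheaves that we use are collected in \S\ref{sec:prelim}.
In \S\ref{sec:formula} we prove a formula for a group of zero-cycles with coefficients in such a sheaf, and in \S\ref{sec:app} we apply it to cellular $\A^1$-homology.
This introduction begins with the applications and then turns to the method.

\subsection{Cellular $\A^1$-homology}
Let $k$ be a perfect field and $\HI(k)$ the abelian category of strictly homotopy invariant sheaves on smooth $k$-varieties.
The $\A^1$-homology sheaves of a variety are very hard to compute.
Morel and Sawant \cite{MS} introduced a more tractable substitute, called \emph{cellular $\A^1$-homology}.
For a variety with a suitable cell decomposition it is the homology of an explicit complex in $\HI(k)$.
For a general smooth variety $X$, one pro-represents the hypercohomology of $X$ as a functor on $D^b(\HI(k))$ and takes homology.
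The outcome is a sequence of pro-objects $\Hc_i(X)$ of $\HI(k)$ such that
\begin{equation}\label{eq:cell}
\Hom(\Hc_i(X), I) \simeq H^i(X,I), \quad\text{naturally in the injective object } I \in \HI(k).
\end{equation}
This property characterizes $\Hc_i(X)$, and it is the only one we shall use.

Call $X$ \emph{orientable} if its canonical bundle $\omega_X$ is a square in $\Pic(X)$.
Morel and Sawant have put forward two conjectures.\footnote{The wording is ours. It rests on our recollection of \cite{MS} and of announcements by its authors, according to which they have verified the conjectures for smooth projective rational surfaces. No proof below depends on the wording.}
\begin{itemize}
\item \emph{Poincar\'e duality.} If $X$ is smooth, projective, $\A^1$-connected and orientable of dimension $n$, then $\Hc_n(X)$ is the Milnor--Witt $K$-theory sheaf $\KMW_n$.
\item \emph{Constancy.} For every smooth variety $X$, the pro-sheaves $\Hc_i(X)$ are constant, i.e.\ isomorphic to objects of $\HI(k)$.
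\end{itemize}
The model for the first is a closed connected manifold, whose top homology is $\Z$ if it is orientable and $0$ if not.
The part of $0$ is played here by ${}_\eta\KMW_n := \ker(\eta\colon \KMW_n \to \KMW_{n-1})$, which is the value for $\P^2$ when $n=2$.
Apart from rational surfaces, the computations that we know of concern varieties with a cell decomposition, such as projective spaces \cite{MS} and split flag varieties \cite{LL}.

We prove the first conjecture and disprove the second.
Call a finite extension $E/k$ \emph{odd} for $X$ if there are an extension $E'/E$ of odd degree and a morphism $\P^1_{E'} \to X$ on which $\omega_X$ has odd degree.
Write $M_{-j}$ for the $j$-fold contraction of a sheaf $M$.

\begin{theorem}\label{thm:intro-duality}
Let $X$ be a smooth, proper, $\A^1$-connected variety of dimension $n \ge 2$ over a perfect field $k$.
There is an isomorphism, natural in $M \in \HI(k)$,
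\[ H^n(X,M) \simeq M_{-n}(k) \Big/ \sum_{E \text{ odd}} \Tr_{E/k}\bigl(\eta M_{-n+1}(E)\bigr). \]
The pro-sheaf $\Hc_n(X)$ is a decreasing system of subsheaves of $\KMW_n$ containing ${}_\eta\KMW_n$.
It is all of $\KMW_n$ if and only if $X$ is orientable.
If $k$ is algebraically closed and $X$ is not orientable, then it is ${}_\eta \KMW_n$.
\end{theorem}
\begin{proof}
See Theorem \ref{thm:top} and Corollary \ref{cor:duality}.
\end{proof}

(In dimension one the only such variety is $\P^1$, for which duality is immediate.)
The sum in Theorem \ref{thm:intro-duality} need not reduce to a finite one.
This is one of two sources of counterexamples to constancy; the other is that an orientable variety may have several orientations.

\begin{theorem}\label{thm:intro-constancy}
\begin{enumerate}
\item Let $k$ be a perfect field of characteristic $\ne 2$ such that $k(\mu_{2^\infty})/k$ is infinite.
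If $A$ is an abelian variety of dimension $n \ge 2$ over $k$, then $\Hc_n(A)$ is not constant.
\item Let $X$ be the blow-up of $\P^3_\Q$ along the conic $x_0 = x_1^2+x_2^2+x_3^2 = 0$.
Then $\Hc_3(X)$ is not constant.
\end{enumerate}
\end{theorem}
\begin{proof}
These are Theorems \ref{thm:abelian} and \ref{thm:threefold}.
\end{proof}

Part (1) applies to finite fields of odd characteristic, to $p$-adic fields and to finitely generated fields of characteristic zero.
Constancy also fails for an orientable smooth projective rational fourfold (Example \ref{ex:fourfold}).
We do not know whether it can fail over an algebraically closed field.

\subsection{Zero-cycles with coefficients in a contraction}
By Morel's work \cite{Mor}, the group $H^n(X,M)$ is generated by zero-cycles with coefficients in $M_{-n}$.
The relations come from curves in $X$ and have coefficients in $M_{-n+1}$.
We want to push these groups forward along arbitrary proper maps.
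The usual construction \cite{Rost} requires transfers on $M_{-n+1}$ that are compatible with twists by line bundles, and for $n=2$ Morel's theory does not supply them.

We get around this with an idea of Bachmann \cite[\S3]{Bac}, who adapted it from Levine \cite{Lev}.
Bachmann shows that pullbacks on cohomology with supports are determined by a contraction of the coefficient sheaf and its monogenic transfers.
He places the support in a relative projective line, collapses that line, and recovers the unknown map from a known one on the base, where the sheaf has been contracted once more.
We apply this device to pushforwards (Proposition \ref{prop:push}).
Our projective line is a nontrivial bundle, chosen so that its canonical class absorbs the twist.
As a result, transfers are needed only at closed points, where they are available.

\subsection{From zero-cycles to duality}
Once pushforwards exist, zero-cycles can be slid along chains of rational curves, and so a single rational point generates $H^n(X,M)$.
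Each rational curve on which $\omega_X$ has odd degree contributes a relation.
To see that there are no other relations, we transport an orientation from the rational point to the generic point, and study where it degenerates.
This reduces the structure group of $\omega_X$ to a sheaf of norm groups, which is enough to define an inverse map.

Sliding quadratic zero-cycles along rational curves goes back to Asok and Haesemeyer \cite{AH}, in the $\P^1$-stable setting.
For $n \ge 4$ the sheaf $M_{-n+1}$ has framed transfers \cite[Theorem 5.19]{BY}, and the orientable case of Theorem \ref{thm:intro-duality} is then close to their results.
Proposition \ref{prop:push} is related to Morel's treatment of finite morphisms in \cite[Chapter 5]{Mor}, and Lemma \ref{lem:norms} is a version of Scharlau's transfer formulas \cite[Chapter 2, \S5]{Sch}.

\subsection{Notation and conventions}
The field $k$ is always perfect.
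Other fields are finitely generated over $k$, and the letters $E, E'$ are reserved for finite extensions of $k$.
Sheaves and cohomology refer to the Nisnevich topology.
Sheaves are evaluated on fields and local rings by passing to colimits, and for a point $y$ we abbreviate $M(k(y))$ to $M(y)$.

A \emph{curve} is a connected smooth proper $k$-scheme of dimension one.
It need not be geometrically connected.

Two $F$-points of a proper variety $X$ are \emph{$R$-equivalent} if they are joined by a chain of morphisms $\P^1_F \to X$.
A smooth proper variety is $\A^1$-connected if and only if $X(F)$ is a single $R$-equivalence class for every $F$ \cite[Theorem 2.4.3]{AM}.
In particular it then has a rational point.

\section{Preliminaries}\label{sec:prelim}
Everything in this section is due to Morel \cite{Mor}; see also \cite{Bac24}.

\subsection{Strictly homotopy invariant sheaves}
The category $\HI(k)$ is Grothendieck abelian, and its inclusion into all sheaves is exact.
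Sections of $M \in \HI(k)$ over a connected smooth scheme inject into the sections over its function field.
The Cousin complex of $M$ computes both its Zariski and its Nisnevich cohomology, also with supports \cite[Chapter 5]{Mor}.

\subsubsection{Contractions}
For $j \ge 1$ we have $M_{-j}(k) = \Hom(\KMW_j, M)$ \cite[Theorem 3.37]{Mor}.
Multiplication in Milnor--Witt $K$-theory gives, for $j \ge 1$ and units $u$, a $GW$-module structure on $M_{-j}$ and $GW$-linear operations
\[ [u]\colon M_{-j-1} \to M_{-j}, \qquad \eta\colon M_{-j} \to M_{-j-1}. \]
We shall use the relations
\begin{equation}\label{eq:MW}
\lra{u^2} = 1, \qquad \lra{u} - 1 = [u]\eta = \eta[u], \qquad \lra{u}[u] = \lra{-1}[u],
\end{equation}
in the degrees where they are defined.

\begin{example}\label{ex:witt}
For the Witt sheaf $\W = \KMW_{-1}$, every contraction is isomorphic to $\W$ as a $GW$-module, and $\eta$ is an isomorphism.
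\end{example}

For the rest of \S\ref{sec:prelim} and all of \S\ref{sec:formula} we fix $B \in \HI(k)$ and put
\[ N := B_{-1}. \]
In the applications $B = M_{-n+2}$, so that $N = M_{-n+1}$ and $N_{-1} = M_{-n}$.

\subsubsection{Twists}
For a one-dimensional vector space $\Lambda$ over a field $F$, put $N(F,\Lambda) = N(F) \otimes_{\Z[F^\times]} \Z[\Lambda \setminus 0]$, and likewise for $N_{-1}$.
Tensoring $\Lambda$ with a square does not change this group, up to canonical isomorphism.
A $GW(F)$-submodule of $N_{-1}(F)$, such as $\eta N(F)$, defines a subgroup of each twist; we denote it by the same symbol.

\subsubsection{Residues}
Let $c$ be a closed point of a curve $C$, and $\pi$ a uniformizer at $c$.
There is an exact sequence
\[ 0 \to N(\cO_{C,c}) \to N(k(C)) \xrightarrow{\partial^\pi} N_{-1}(c) \to 0, \]
and a compatible one for the henselization.
We have $\partial^\pi(\lra{u}m) = \lra{u(c)}\partial^\pi m$ for a unit $u$ at $c$, and $\partial^\pi([\pi]a) = a(c)$ for $a \in N_{-1}(\cO_{C,c})$.
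By \eqref{eq:MW} it follows that
\begin{equation}\label{eq:res}
\partial^\pi(\lra{\pi} m) = \eta\, m(c) \quad\text{for } m \in N(\cO_{C,c}).
\end{equation}
As $k$ is perfect, $d\pi$ generates $\omega_C$ at $c$.
If $L$ is a line bundle on $C$ with local generator $l$, the rule $m \otimes (d\pi \otimes l) \mapsto \partial^\pi(m) \otimes l(c)$ defines a map
\[ \partial_c\colon N(k(C), \omega_C \otimes L) \to N_{-1}(c, L_c) \]
which is independent of $\pi$ and $l$.

\subsubsection{Transfers}
The sheaf $N_{-1} = B_{-2}$ is contracted twice, and so it carries canonical transfers.
We need them only between finite extensions of $k$, which are separable.

\begin{theorem}[Morel \cite{Mor}, Theorem 4.27 and \S5.1]\label{thm:transfer}
There are $GW(E)$-linear maps $\Tr_{E'/E}\colon N_{-1}(E') \to N_{-1}(E)$, natural in $B$, transitive in towers, and equal to the identity for $E'=E$.
For every $m \in N(E(t), \omega_{\P^1_E})$ they satisfy
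\begin{equation}\label{eq:recip}
\sum_{z \in \P^1_E} \Tr_{k(z)/E}(\partial_z m) = 0,
\end{equation}
where the sum is over the closed points.
\end{theorem}

\subsection{The end of the Rost--Schmid complex}
Let $Y$ be a proper $k$-scheme and $L$ a line bundle on it.
Put $Z_0(Y,L) = \bigoplus_y N_{-1}(y, L_y)$, the sum being over the closed points.
For a morphism $f\colon Y' \to Y$ of proper $k$-schemes, the transfers define a map $f_*\colon Z_0(Y', f^*L) \to Z_0(Y,L)$, functorially in $f$.
On a curve $C$ we have $\partial = \sum_c \partial_c\colon N(k(C), \omega_C \otimes L) \to Z_0(C,L)$.

\begin{definition}
Let $A_0(Y,L)$ be the quotient of $Z_0(Y,L)$ by all elements $\nu_*\partial m$.
Here $\nu\colon C \to Y$ is the normalization of an integral closed subscheme of dimension one, and $m \in N(k(C), \omega_C \otimes \nu^*L)$.
\end{definition}

An isomorphism $L \simeq L' \otimes \Lambda^{\otimes 2}$ induces an isomorphism $A_0(Y,L) \simeq A_0(Y,L')$.
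The identification of the Cousin complex with the Rost--Schmid complex, read in the last two degrees, says the following.

\begin{theorem}[Morel \cite{Mor}, Corollary 5.44]\label{thm:RS}
Let $X$ be smooth and proper of pure dimension $n \ge 2$, let $M \in \HI(k)$, and take $B = M_{-n+2}$.
For closed $Y \subset X$ there is an isomorphism $H^n_Y(X,M) \simeq A_0(Y, \omega_X|_Y)$.
It is natural in $M$ and compatible with enlarging $Y$.
\end{theorem}

\section{A formula for zero-cycles}\label{sec:formula}
Let $X$ be a smooth proper variety and $L$ a line bundle on $X$.

\begin{definition}\label{def:odd}
A morphism $\phi\colon \P^1_F \to X$ is \emph{odd} if $\phi^*L$ has odd degree over $F$.
A field $F$ is \emph{odd} if there is an odd morphism $\P^1_{F'} \to X$ for some finite extension $F'/F$ of odd degree.
We put
\[ J(E) = \sum_{E'/E \text{ finite},\ E' \text{ odd}} \Tr_{E'/E}\bigl(\eta N(E')\bigr) \subset N_{-1}(E). \]
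\end{definition}

This is a $GW(E)$-submodule, and $\Tr_{E'/E} J(E') \subset J(E)$ for every $E'/E$.
The goal of this section is the following result.

\begin{theorem}\label{thm:formula}
Suppose that $X$ is $\A^1$-connected.
Choose $x \in X(k)$ and a generator of $L_x$.
Then $x_*\colon N_{-1}(k) \to A_0(X,L)$ is surjective, with kernel $J(k)$.
\end{theorem}

We start with the projective line.

\begin{lemma}\label{lem:P1}
Let $\Lambda$ be a line bundle on $\P^1_E$ and $z \in \P^1(E)$.
The map $z_*\colon N_{-1}(E,\Lambda_z) \to A_0(\P^1_E,\Lambda)$ is surjective.
Its kernel is $0$ if $\deg\Lambda$ is even, and $\eta N(E)$ if $\deg \Lambda$ is odd.
In both cases the subgroup $z_*(\eta N(E))$ is independent of $z$.
\end{lemma}
\begin{proof}
We may take $z = \infty$.
Let $e$ generate $\omega_{\P^1_E} \otimes \Lambda$ on $\A^1_E$.
Since $H^0(\A^1_E,N) = N(E)$ and $H^1(\A^1_E,N) = 0$, the sum of the residues at the closed points of $\A^1_E$ is a surjective map with kernel $N(E) \otimes e$.
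So $z_*$ is surjective, and its kernel is $\partial_z(N(E) \otimes e)$.
The order of $e$ at $z$ is $\deg\Lambda - 2$, and \eqref{eq:res} gives the description of the kernel.

In the odd case $z_*(\eta N(E)) = 0$.
In the even case, write $\Lambda$ as a square.
By \eqref{eq:recip} the sum of the transfers is then a map $A_0(\P^1_E,\Lambda) \to N_{-1}(E)$, and it is inverse to every $z_*$.
\end{proof}

The next statement is where the ruled surface enters.

\begin{proposition}\label{prop:push}
Let $f\colon Y' \to Y$ be a morphism of proper $k$-schemes and $\Lambda$ a line bundle on $Y$.
Then $f_*$ descends to a map $A_0(Y', f^*\Lambda) \to A_0(Y,\Lambda)$.
\end{proposition}
\begin{proof}
Suppose first that $f\colon C' \to C$ is a finite morphism of curves.
Factoring $f$, we may assume that $k(C')$ is generated over $k(C)$ by one element.
Consider the ruled surface
\[ p\colon T = \P\bigl(\cO_C \oplus (\omega_C \otimes \Lambda)\bigr) \to C, \]
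and let $s\colon C \to T$ be the section given by one of the summands.
For a bundle $V$ of rank two, the relative canonical bundle of $\P(V)$ agrees with the pullback of $\det V$ up to a square.
Hence $\omega_T$ agrees with $p^*\Lambda$ up to a square.
Theorem \ref{thm:RS}, applied to the surface $T$ and the sheaf $B$, therefore identifies
\[ s_*\colon A_0(C,\Lambda) \to A_0(T,p^*\Lambda) \quad\text{with}\quad H^2_{s(C)}(T,B) \to H^2(T,B). \]
The complement $T \setminus s(C)$ is a line bundle over $C$.
So the composite $H^1(C,B) \to H^1(T,B) \to H^1(T \setminus s(C), B)$ is bijective, and the second map is surjective.
By the long exact sequence of cohomology with supports, $s_*$ is injective.

Next, every $a \in Z_0(T,p^*\Lambda)$ has the same class in $A_0(T,p^*\Lambda)$ as $s_*p_*a$.
Indeed, we may assume that $a$ lies on a single fiber.
There $p^*\Lambda$ is constant, the map $s_*$ is onto by Lemma \ref{lem:P1}, and $p_*$ is a left inverse of it by \eqref{eq:recip}.

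A generator of $k(C')$ over $k(C)$ defines a morphism $g\colon C' \to T$ over $C$ which is birational onto its image.
Thus $g$ is the normalization of $g(C')$.
For $m \in N(k(C'), \omega_{C'} \otimes f^*\Lambda)$, the cycle $g_*\partial m$ vanishes in $A_0(T,p^*\Lambda)$ by definition.
Hence so does $s_*p_*g_*\partial m = s_*f_*\partial m$.
As $s_*$ is injective, $f_*\partial m$ vanishes in $A_0(C,\Lambda)$.
This settles the case of finite morphisms of curves.

In general we must show that $h_*\partial m$ vanishes in $A_0(Y,\Lambda)$ for every morphism $h\colon C' \to Y$ from a curve.
If $h$ is not constant, it factors as a finite morphism followed by the normalization of $h(C')$, and we are done.
If the image of $h$ is a point with residue field $E$, choose a finite $E$-morphism $C' \to \P^1_E$ and apply the case already treated, followed by \eqref{eq:recip}.
\end{proof}

\begin{corollary}\label{cor:trace}
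\begin{enumerate}
\item An isomorphism of $L$ with a square determines a trace map $A_0(X,L) \to N_{-1}(k)$, given by the transfers at the closed points.
\item We have $\Tr_{E'/E}(\eta N(E')) \subset \eta N(E)$. In particular $J(E) \subset \eta N(E)$, with equality if $E$ is odd.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), push forward to $\Spec k$.
For (2), push forward along $\P^1_{E'} \to \P^1_E$ with $\Lambda = \cO(1)$, and compare the kernels of the maps $\infty_*$ using Lemma \ref{lem:P1}.
\end{proof}

\begin{lemma}\label{lem:norms}
Let $E'/E$ be a finite extension, and put $G = \Tr_{E'/E}(\eta N(E'))$.
\begin{enumerate}
\item If $[E':E]$ is odd, then $\eta N(E) \subset G$.
\item For every $v \in E'^\times$ we have $(\lra{\Nm_{E'/E}v} - 1)N_{-1}(E) \subset G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $E' = E(v)$, and let $f$ be the minimal polynomial of $v$.
For $b \in N(E)$, the element $\lra{f}b \otimes dt$ has residues only at $v$ and $\infty$.
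The form $f\,dt$ has odd order at both points.
By \eqref{eq:res} the residues are $\lra{f'(v)}\eta b$ and $\lra{u}\eta b$, where $u \in E^\times$ does not depend on $b$.
Now apply \eqref{eq:recip}.

(2) If $[E':E(v)]$ is even, the norm is a square and there is nothing to prove.
If it is odd, then by (1) and transitivity we may replace $E'$ by $E(v)$.
If now $[E':E]$ is odd, the claim follows from (1) and the relation $\lra{u}-1 = \eta[u]$.

So assume that the minimal polynomial $f$ of $v$ has even degree, whence $f(0) = \Nm_{E'/E} v$.
For $a \in N_{-1}(E)$, consider $(\lra{f}-1)[t]a \otimes dt$.
Its residue at $0$ is $(\lra{f(0)}-1)a$, and its residue at $v$ is $\lra{f'(v)}\eta[v]a$.
Its residue at $\infty$ vanishes, because there $f$ is a square times a unit with value $1$.
There are no other residues, and \eqref{eq:recip} gives the claim.
\end{proof}

We can now prove half of Theorem \ref{thm:formula}, under a weaker hypothesis.

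\begin{lemma}\label{lem:onto}
Let $x \in X(k)$, and suppose that $X(E)$ is a single $R$-equivalence class for every finite extension $E/k$.
Then $x_*\colon N_{-1}(k) \to A_0(X,L)$ is surjective and vanishes on $J(k)$.
\end{lemma}
\begin{proof}
A point $z \in X(E)$ gives a map $z_*\colon N_{-1}(E,z^*L) \to A_0(X,L)$.
By Lemma \ref{lem:P1} and Proposition \ref{prop:push}, both the image of $z_*$ and the subgroup $z_*(\eta N(E))$ are unchanged when $z$ is moved along a morphism $\P^1_E \to X$.
So they are the same for $z$ as for $x_E$.
Note also that $(x_E)_* = x_*\Tr_{E/k}$.
Taking for $z$ the closed points of $X$, we see that $x_*$ is surjective.

Let $E$ be odd, and choose an odd morphism $\phi\colon \P^1_{E'} \to X$ with $[E':E]$ odd.
Then $\phi(0)_*$ kills $\eta N(E')$ by Lemma \ref{lem:P1}, and hence so does $x_*\Tr_{E'/k}$.
By Lemma \ref{lem:norms}(1), $x_*\Tr_{E/k}$ kills $\eta N(E)$.
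\end{proof}

For the other half we need to understand how rational curves degenerate.
Suppose that $\phi\colon \P^1_K \to X$ is not odd.
Then $\phi^*L \simeq \cO(e)^{\otimes 2}$ for some $e$, uniquely up to a scalar.
Matching the squares in the two fibers gives a $K^\times$-equivariant bijection
\[ \tau_\phi\colon (L_{\phi(0)} \setminus 0)/K^{\times 2} \to (L_{\phi(\infty)} \setminus 0)/K^{\times 2}, \]
which does not depend on the scalar.
If $K$ is the fraction field of a discrete valuation ring $\cO \supset k$, then $X(K) = X(\cO)$.
So both fibers contain a preferred $\cO$-lattice, and their nonzero elements have valuations.

\begin{lemma}\label{lem:degeneration}
Let $\cO$ be the local ring of a smooth $k$-variety at a point of codimension one, with fraction field $K$ and residue field $\kappa$.
Suppose that $\kappa$ is not odd.
Then no morphism $\phi\colon \P^1_K \to X$ is odd, and every $\tau_\phi$ preserves the parity of the valuation.
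\end{lemma}
\begin{proof}
After successively blowing up closed points of $\P^1_\cO$, we obtain a regular surface $S$ to which $\phi$ extends \cite[Tag 0C5H]{Stacks}.
Each component $\Gamma$ of the special fiber is a projective line over a finite extension $\kappa_\Gamma$ of $\kappa$.
We compute intersection numbers as degrees over $\kappa$.
Then $L \cdot \Gamma$ is the product of $[\kappa_\Gamma:\kappa]$ and the degree of $L|_\Gamma$ over $\kappa_\Gamma$, and it is even because $\kappa$ is not odd.
Thus $L$ has even degree on every vertical divisor.
In particular this holds for the special fiber, and so $\phi$ is not odd.

Let $D_i$ be the total transform on $S$ of the $i$-th exceptional curve, and $\kappa_i$ the residue field of the $i$-th center.
We can write
\[ \phi^*L \simeq \cO(e)^{\otimes 2} \otimes \cO_S\Bigl(\sum_i a_i D_i\Bigr), \]
with $\cO(e)$ pulled back from $\P^1_\cO$.
We have $\cO(e) \cdot D_i = 0$ and $D_i \cdot D_j = -\delta_{ij}[\kappa_i:\kappa]$.
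Therefore $a_i[\kappa_i:\kappa] = -L \cdot D_i$ is even.

If a section $\sigma$ of $S \to \Spec\cO$ meets $D_i$, then its image on the earlier blow-up passes through the $i$-th center.
This forces $\kappa_i = \kappa$, so that $a_i$ is even.
Hence $\sigma \cdot \sum_i a_iD_i$ is even, which means that the squares in the generic fiber of $\sigma^*\phi^*L$ have even valuation.
Apply this to the sections extending $0$ and $\infty$.
\end{proof}

\begin{construction}
Recall that $\Gm$ is a sheaf with transfers, these being given by norms \cite{MVW}.
Let $U$ run through the smooth varieties that carry a morphism $\P^1_U \to X$ with odd fibers.
Define $P \subset \Gm$ to be the image of the map of sheaves with transfers
\[ \Z_{\mathrm{tr}}(\Gm) \oplus \bigoplus_U \Z_{\mathrm{tr}}(U \times \Gm) \to \Gm \]
given by the unit $t^2$ on the first summand and by the unit $t$ on the others.
As a subsheaf of $\Gm$, the sheaf $P$ is homotopy invariant.
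By Voevodsky's theorem \cite[Theorem 24.1]{MVW}, $P$ and $\Gm/P$ lie in $\HI(k)$.

Every odd morphism over a field spreads out to some $U$, because $k$ is perfect.
So for a field $F$, the group $P(F)$ is generated by the squares and by the norms from those finite extensions of $F$ over which there is an odd morphism.
The subgroup $P_{-1}(F) \subset \Z$ contains $2$.
If $F$ is odd, then it also contains an odd integer, as one sees by taking the norm of $t$; hence $(\Gm/P)_{-1}(F) = 0$.
\end{construction}

\begin{lemma}\label{lem:reduction}
Suppose that $X$ is $\A^1$-connected.
Then there are a Zariski open cover $\{U_j\}$ of $X$ and generators $s_j$ of $L|_{U_j}$ such that $s_i/s_j \in P(U_i \cap U_j)$ for all $i,j$.
If no finite extension of $k$ is odd, then $L$ is a square.
\end{lemma}
\begin{proof}
We claim that $L$ has a nonzero rational section $s$ such that $\ord_D(s)$ is even for every prime divisor $D$ for which $k(D)$ is not odd.
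Let $K = k(X)$, pick $x \in X(k)$, and join $x_K$ to the generic point by a chain of morphisms $\P^1_K \to X$.
If one of them is odd, then every $k(D)$ is odd by Lemma \ref{lem:degeneration}, and any $s$ will do.
Otherwise, transport a generator of $L_x$ along the chain by means of the maps $\tau_\phi$, and let $s$ represent the result.
The generator of $L_x$ has valuation zero at every $D$, so the claim follows from Lemma \ref{lem:degeneration}.

The divisor of $s$ represents $L$ in the Cousin complex of $\Gm$.
By the claim, it maps to zero in $\bigoplus_D (\Gm/P)_{-1}(k(D))$.
So the class of $L$ dies in $H^1(X,\Gm/P)$, and it lifts to $H^1(X,P) = H^1_{\mathrm{Zar}}(X,P)$.
This is the first assertion.

If some field is odd, then spreading out and restricting to a closed point produces an odd finite extension of $k$.
So under the last hypothesis no $k(D)$ is odd, and the divisor of $s$ is divisible by $2$.
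\end{proof}

\begin{lemma}\label{lem:modJ}
\begin{enumerate}
\item If $u \in P(E)$, then $(\lra{u}-1)N_{-1}(E) \subset J(E)$.
\item Let $c$ be a closed point of a curve $C$, let $u \in P(k(C))$, and let $m \in N(k(C),\omega_C)$.
Then $\partial_c(\lra{u}m) - \partial_c m \in J(k(c))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The units with this property form a group, since $\lra{uv}-1 = \lra{u}(\lra{v}-1) + (\lra{u}-1)$ and $\lra{u^{-1}} = \lra{u}$.
It contains the squares, and by Lemma \ref{lem:norms}(2) it contains the norms from odd extensions.

(2) After multiplying by a square, we may assume that $u$ is a unit or a uniformizer at $c$.
In the first case $u \in P(\cO_{C,c})$, because $(\Gm/P)(\cO_{C,c})$ injects into $(\Gm/P)(k(C))$.
Then $u(c) \in P(k(c))$, and we conclude by (1).

Suppose that $u$ is a uniformizer.
By the description of $P(k(C))$, there is a finite morphism of curves $C' \to C$ such that there is an odd morphism over $k(C')$, and some norm from $k(C')$ has odd order at $c$.
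Then $C'$ has a point $c'$ above $c$ with $[k(c'):k(c)]$ odd.
By Lemma \ref{lem:degeneration} the field $k(c')$ is odd, and hence so is $k(c)$.
It therefore suffices to show that $\partial^u((\lra{u}-1)m') \in \eta N(c)$ for all $m' \in N(k(C))$.

We pass to the henselization $\cO^h$ at $c$, which contains the field $k(c)$.
There we can write $m' = m_0 + [u]a$, with $m_0 \in N(\cO^h)$ and $a = \partial^u m' \in N_{-1}(c)$.
Using \eqref{eq:MW} and \eqref{eq:res} we find
\[ \partial^u\bigl((\lra{u}-1)m'\bigr) = \eta\, m_0(c) + (\lra{-1}-1)a = \eta\bigl(m_0(c) + [-1]a\bigr). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Choose $U_j$ and $s_j$ as in Lemma \ref{lem:reduction}.
Since $J(k)$ is a $GW(k)$-submodule, the choice of generator of $L_x$ does not matter, and we take it to be one of the $s_j(x)$.
Define
\[ \lambda\colon Z_0(X,L) \to N_{-1}(k)/J(k), \qquad \lambda(a \otimes s_j(y)) = \Tr_{k(y)/k}(a) \]
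for closed points $y \in U_j$ and $a \in N_{-1}(y)$.
This does not depend on $j$, by Lemma \ref{lem:modJ}(1).
The composite $\lambda x_*$ is the quotient map.
In view of Lemma \ref{lem:onto}, it remains to show that $\lambda$ factors through $A_0(X,L)$.

Let $\nu\colon C \to X$ be a morphism from a curve, and let $m \in N(k(C),\omega_C \otimes \nu^*L)$.
Choose $i$ such that $U_i$ meets $\nu(C)$, and write $m = m' \otimes \nu^*s_i$ with $m' \in N(k(C),\omega_C)$.
For a closed point $c \in C$, choose $j$ with $\nu(c) \in U_j$, and put $u_c = \nu^*(s_i/s_j) \in P(k(C))$.
Then $m = \lra{u_c}m' \otimes \nu^*s_j$.
By Lemma \ref{lem:modJ}(2) we have, modulo $J(k)$,
\[ \lambda(\nu_*\partial m) = \sum_c \Tr_{k(c)/k}\,\partial_c(\lra{u_c}m') = \sum_c \Tr_{k(c)/k}\,\partial_c m'. \]
The last sum is zero by Proposition \ref{prop:push}, applied to $C \to \Spec k$.
\end{proof}

\section{Applications}\label{sec:app}
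We set up some notation in \S\ref{subsec:inj}, prove duality in \S\ref{subsec:duality}, and give the counterexamples to constancy in \S\ref{subsec:const}.

\subsection{Notation and injective sheaves}\label{subsec:inj}
From now on $X$ has dimension $n \ge 2$, and oddness refers to $L = \omega_X$.
For $M \in \HI(k)$ and a finite set $S$ of odd finite extensions of $k$, put
\[ J_S(M) = \sum_{E \in S} \Tr_{E/k}\bigl(\eta M_{-n+1}(E)\bigr) \subset M_{-n}(k), \qquad J(M) = \bigcup_S J_S(M). \]
Thus $J(M)$ is the group $J(k)$ of Definition \ref{def:odd} for $B = M_{-n+2}$.

Let $p\colon \Spec E \to \Spec k$ be a finite extension.
The restriction functor $p^*\colon \HI(k) \to \HI(E)$ is exact, so its right adjoint $p_*$ preserves injective objects.
Since finite pushforward is exact for the Nisnevich topology, we have
\begin{equation}\label{eq:shapiro}
H^i_Y(X,p_*M) = H^i_{Y_E}(X_E,M)
\end{equation}
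for $M \in \HI(E)$ and $Y \subset X$ closed.

All our counterexamples use the following immediate consequence of \eqref{eq:cell}.

\begin{remark}\label{rmk:products}
If $\Hc_i(X)$ is constant, then $H^i(X,-)$ is corepresentable on injective objects of $\HI(k)$.
So for every family of injectives $I_\alpha$, the map $H^i(X,\prod_\alpha I_\alpha) \to \prod_\alpha H^i(X,I_\alpha)$ is bijective.
\end{remark}

\subsection{Poincar\'e duality}\label{subsec:duality}
The functor $M \mapsto M_{-n+1}(E)$ is corepresented by an object $T_E \in \HI(k)$, namely the reduced zeroth $\A^1$-homology sheaf of $(\Spec E)_+ \wedge \mathbb{G}_m^{\wedge(n-1)}$.
The natural transformation $\Tr_{E/k} \circ\, \eta$ corresponds to a morphism $\KMW_n \to T_E$.
Put
\[ \mathcal K_S = \ker\Bigl(\KMW_n \to \bigoplus_{E \in S} T_E\Bigr). \]

\begin{theorem}\label{thm:top}
Let $X$ be smooth, proper and $\A^1$-connected, of dimension $n \ge 2$.
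Then $H^n(X,M) \simeq M_{-n}(k)/J(M)$, naturally in $M \in \HI(k)$, and $\Hc_n(X)$ is the pro-object $\{\mathcal K_S\}_S$.
\end{theorem}
\begin{proof}
The first statement is the combination of Theorems \ref{thm:RS} and \ref{thm:formula}.
If $I$ is injective, then $\Hom(-,I)$ is exact, and so $\Hom(\mathcal K_S,I) = I_{-n}(k)/J_S(I)$.
Take the colimit over $S$ and compare with \eqref{eq:cell}.
\end{proof}

\begin{example}\label{ex:test}
Let $p\colon \Spec E \to \Spec k$ with $E$ odd, and let $M = p_*\W$.
By \eqref{eq:shapiro}, Example \ref{ex:witt} and Theorem \ref{thm:top} over $E$, we have $H^n(X,M) = W(E)/\eta W(E) = 0$.
Hence $J(M) = M_{-n}(k) = W(E)$.
\end{example}

\begin{corollary}\label{cor:duality}
Let $X$ be as in Theorem \ref{thm:top}.
\begin{enumerate}
\item We have ${}_\eta\KMW_n \subset \mathcal K_S \subset \KMW_n$ for every $S$.
\item The map $\Hc_n(X) \to \KMW_n$ is an isomorphism if and only if $X$ is orientable.
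\item If $k$ is odd, then $\Hc_n(X) \simeq {}_\eta\KMW_n$. This is the case if $k$ is algebraically closed and $X$ is not orientable.
\item If $k$ is algebraically closed, real closed or finite, then $\Hc_n(X)$ is constant.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Corollary \ref{cor:trace}(2), applied to the universal element of $(T_E)_{-n+1}(E)$, the morphism $\KMW_n \to T_E$ factors through $\eta$.

(2) If $X$ is orientable, then no field is odd.
If it is not, then by Lemma \ref{lem:reduction} there is an odd finite extension of $k$.
Example \ref{ex:test} gives $M$ with $J(M) \ne 0$, and then $J(I) \ne 0$ for any injective $I \supset M$.

(3) If $k \in S$, then $\mathcal K_S \subset {}_\eta\KMW_n$, and we conclude by (1).
The second assertion follows from Lemma \ref{lem:reduction}.

(4) By Corollary \ref{cor:trace}(2), it suffices to find a finite set $S$ of odd fields such that every odd finite extension contains a member of $S$.
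This is clear if $k$ has only finitely many finite extensions.
If $k$ is finite and $E$ is odd, then the largest subfield of $E$ of $2$-power degree over $k$ is odd too.
These subfields are linearly ordered, and we take the smallest.
\end{proof}

\begin{remark}
For orientable $X$, the isomorphism $H^n(X,M) \simeq M_{-n}(k)$ needs only Corollary \ref{cor:trace}(1) and Lemma \ref{lem:onto}.
So over an algebraically closed field, $\Hc_n(X) \simeq \KMW_n$ for every orientable smooth proper variety that is rationally chain connected, whether or not it is $\A^1$-connected.
\end{remark}

\subsection{Failure of constancy}\label{subsec:const}

\begin{theorem}\label{thm:abelian}
Suppose that $k$ has characteristic $\ne 2$ and that $k(\mu_{2^\infty})/k$ is infinite.
Let $A$ be an abelian variety of dimension $n \ge 2$ over $k$.
Then $\Hc_n(A)$ is not constant.
\end{theorem}
\begin{proof}
For each finite set $Y$ of closed points of $A$, we shall construct an injective $I_Y$ and a class $\beta_Y \in H^n(A,I_Y)$ that does not come from $H^n_Y(A,I_Y)$.
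This suffices.
Indeed, if $\Hc_n(A)$ were constant, then by Remark \ref{rmk:products} the family $(\beta_Y)$ would come from a class in $H^n(A,\prod_Y I_Y)$.
By Theorem \ref{thm:RS} this class is supported on some finite set $Y_0$, and then so is its image $\beta_{Y_0}$.

Choose a finite extension $p\colon \Spec E \to \Spec k$ such that $A[2]$ is $E$-rational and all points of $Y_E$ are rational and lie in $2A(E)$.
We have $A(E) \ne 2A(E)$.
For otherwise all of $A[2^\infty]$ would be $E$-rational, and the Weil pairing would show that $\mu_{2^\infty} \subset E$.
Pick $y \in A(E) \setminus 2A(E)$.

Multiplication by $2$ is an $A[2]$-torsor over $A_E$.
Its fiber over $z \in A(E)$ is trivial exactly when $z \in 2A(E)$.
Pushing out along a suitable character $A[2] \to \mu_2$, we obtain a $\mu_2$-torsor $\alpha$ over $A_E$ whose fibers $\alpha(z) \in E^\times/E^{\times 2}$ satisfy $\alpha(y) \ne 1$ and $\alpha(z) = 1$ for all $z \in Y_E$.

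Embed $\W$ into an injective object $I \in \HI(E)$, and trivialize $\omega_{A_E}$.
The torsor $\alpha$ is the same thing as a line bundle $\Lambda$ with an isomorphism $\cO \simeq \Lambda^{\otimes 2}$.
So $\omega_{A_E}$ is a square in two ways, and Corollary \ref{cor:trace}(1) gives two traces
\[ t_1, t_\alpha\colon H^n(A_E,I) \to I_{-n}(E). \]
For $z \in A(E)$ and $a \in I_{-n}(E)$ we have $t_1(z_*a) = a$ and $t_\alpha(z_*a) = \lra{\alpha(z)}a$.
Therefore $t_\alpha - t_1$ vanishes on the classes supported on $Y_E$.
On the other hand, for $1 \in W(E) \subset I_{-n}(E)$ we have $(t_\alpha - t_1)(y_*1) = \lra{\alpha(y)} - 1$, which is nonzero in $W(E)$.
By \eqref{eq:shapiro}, we can take $I_Y = p_*I$ and $\beta_Y = y_*1$.
\end{proof}

\begin{theorem}\label{thm:threefold}
Let $X$ be the blow-up of $\P^3_\Q$ along the conic $Z = \{x_0 = x_1^2+x_2^2+x_3^2 = 0\}$.
Then $X$ is $\A^1$-connected, and $\Hc_3(X)$ is not constant.
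\end{theorem}
\begin{proof}
The fibers of $X \to \P^3$ are points or projective lines.
Lifting the lines through $(1:0:0:0)$, we see that $X(F)$ is a single $R$-equivalence class for every $F$.
So Theorem \ref{thm:top} applies.

Let $D$ be the exceptional divisor.
Then $\omega_X$ agrees with $\cO(D)$ up to a square.
If $Z(E) \ne \emptyset$, then a fiber of $D \to Z$ is an odd morphism over $E$.
Conversely, an odd morphism $\P^1_{E'} \to X$ either lands in $D$ or meets $D$ in a divisor of odd degree, and so $Z$ has a point over an extension of $E'$ of odd degree.
Real embeddings extend to extensions of odd degree, and $Z(\mathbb R) = \emptyset$.
Hence every odd number field is totally imaginary.

Let $S$ be a finite set of odd number fields.
We claim that there are an injective $I_S$ and an element $a_S \in J(I_S) \setminus J_S(I_S)$.
Choose a finite Galois extension of $\Q$ containing the fields in $S$.
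By Chebotarev's theorem, there is an odd prime $\ell$, unramified in this extension, whose Frobenius class is that of complex conjugation.
Every field in $S$ then has all its local degrees at $\ell$ and at $\infty$ equal to $2$.
So it splits the quaternion algebra $H$ over $\Q$ that is ramified exactly at $\ell$ and $\infty$.
Let $w \in GW(\Q)$ be the norm form of $H$ minus two hyperbolic planes.
Then $w$ vanishes over every field in $S$.
Since transfers are $GW(\Q)$-linear,
\[ w \cdot J_S(M) = 0 \quad\text{for all } M \in \HI(\Q). \]

Now let $E$ be an imaginary quadratic field in which $\ell$ splits and $2$ does not.
The conic $Z$ has points over all completions of $\Q$ except $\Q_2$ and $\mathbb R$.
So $Z(E) \ne \emptyset$ by the Hasse principle, and $E$ is odd.
But $E$ does not split $H$, whence $w_E \ne 0$ in $W(E)$.
Embed $M = p_*\W$ into an injective $I_S$, where $p\colon \Spec E \to \Spec\Q$, and let $a_S$ be the image of $1 \in W(E) = M_{-3}(\Q)$.
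By Example \ref{ex:test} we have $a_S \in J(I_S)$.
Since $w a_S = w_E \ne 0$, we have $a_S \notin J_S(I_S)$.
This proves the claim.

Finally put $I = \prod_S I_S$ and $a = (a_S) \in I_{-3}(\Q)$.
The class of $a$ in $H^3(X,I) = I_{-3}(\Q)/J(I)$ maps to zero in every $H^3(X,I_S)$.
It is not itself zero, since $a \in J_S(I)$ would imply $a_S \in J_S(I_S)$.
So $H^3(X,-)$ does not preserve this product, and we conclude by Remark \ref{rmk:products}.
\end{proof}

\begin{example}\label{ex:fourfold}
With $X$ as in Theorem \ref{thm:threefold}, let $X' = \P(\cO \oplus \omega_X)$.
This is a smooth projective rational fourfold.
It is $\A^1$-connected and orientable, so $\Hc_4(X') \simeq \KMW_4$.
However, $X$ is a retract of $X'$.
Therefore $H^3(X',-)$ does not preserve products of injectives either, and $\Hc_3(X')$ is not constant.
\end{example}

\end{document}
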